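\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\chara}{char}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Monomial Complete Intersections, WLP and Differentiation]
{Monomial Complete Intersections, The Weak Lefschetz Property and Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zanello described the characteristics in which a monomial complete
intersection in three variables fails the Weak Lefschetz Property (WLP), in terms
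of MacMahon's product $M(a,b,c)$. We give a short, self-contained proof of their
theorem. The WLP amounts to the linear independence of a list of powers of $t$ and
$1-t$. Differentiating this list gives a shorter list of the same kind, and the
determinant changes by exactly one factor of the product. The same step handles
both parities of the socle degree. In even socle degree, the range of indices in
the original statement is too short; we give counterexamples, and prove the theorem
with the correct range.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field, and give $R=K[x,y,z]$ its standard grading. An
artinian {\em monomial complete intersection} is a quotient
$A=\bigoplus_{i\geq 0}A_i=R/(x^{\alpha},y^{\beta},z^{\gamma})$, with
$\alpha,\beta,\gamma$ positive integers. Its {\em Hilbert function} is
$h_i=\dim_KA_i$. Its last non-zero component lies in degree
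$e=\alpha+\beta+\gamma-3$, called the {\em socle degree}. A linear form $\ell$ is a
{\em Lefschetz element} if each map $\times\ell:A_i\to A_{i+1}$ is injective or
surjective, and $A$ has the {\em Weak Lefschetz Property} (WLP) if there is such a
form.

By a theorem of Stanley \cite{St}, $A$ always has the WLP in characteristic zero
(see also Reid-Roberts-Roitman \cite{RRR}). Li and Zanello (\cite{LZ}, Theorem 3.2)
determined the primes $p$ for which it fails in characteristic $p$. For $e$ odd,
these are the prime divisors of one of MacMahon's products $M(a,b,c)$, which count
plane partitions in a box. For $e$ even, they are the common prime divisors of some
related products $\HH(k)$. The proof in \cite{LZ} describes the matrix of the middle
multiplication map and reduces it, by block elimination, to a matrix of binomial
coefficients. It then quotes a determinant evaluation for $e$ odd. For $e$ even, it
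proves a second evaluation by the Desnanot-Jacobi identity, and treats the remaining
maximal minors separately.

Other approaches have been found since. For $e$ odd, Chen, Guo, Jin and Liu
\cite{CGJL} matched the terms of the determinant with plane partitions, so that the
product comes from MacMahon's theorem. That determinant is also a special case of
one evaluated by Proctor \cite{Pr} (see \cite{Co}, Section 3). Cook and Nagel
\cite{CN} covered both parities by means of lozenge tilings and lattice paths,
relying on MacMahon's theorem and on known determinant evaluations. Criteria of a
different form, which compare the exponents with multiples of powers of $p$, were
given by Brenner and Kaid \cite{BK} for $\alpha=\beta=\gamma$, and recently for
arbitrary exponents in any number of variables by Kyomuhangi, Marangone, Raicu and
Reed \cite{KMRR} and by LaClair \cite{La}.

The goal of this note is a proof that needs no enumeration and no determinant
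evaluation from elsewhere, not even Vandermonde's. On the line $x+y+z=0$, the WLP
becomes the linear independence of certain powers of $t$ and $1-t$. Since the
derivative of a power is a multiple of a power, their determinant satisfies a
one-term recursion, whose coefficient for $e$ odd is the last factor of $M(a,b,c)$.
For $e$ even we carry one more polynomial through the same recursion, and Leibniz's
rule gives $\HH(k)$. All the steps are proved below, including the standard
reduction to the middle degree.

Our statement differs from the printed one in one respect. For $e$ even, \cite{LZ}
tests only the first half of the numbers $\HH(k)$, and in that form the criterion is
false (Remark \ref{range}). We prove it with all the $\HH(k)$. In the last section,
which is not needed for the main proof, we show that they can be replaced by just
two numbers of plane partitions.

\section{Preliminary results}

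We first fix notation that covers both parities. Let $\ep\in\{0,1\}$ be congruent to
$\alpha+\beta+\gamma$ modulo $2$, and define integers $a,b,c,n$ by
\begin{equation}\label{abc}
\alpha=a+b+\ep,\qquad \beta=a+c+\ep,\qquad \gamma=b+c+\ep,\qquad n=a+b+c+\ep-1.
\end{equation}
Thus $e=2n-1+\ep$. Unless otherwise stated, we assume that $a,b,c\geq 1$; that is,
any two exponents add up to at least $2$ more than the third. This is the standing
assumption of \cite{LZ}, and the other cases are trivial (Remark \ref{trivial}). We
do not need the exponents to be ordered. Set $L=x+y+z$.

The first lemma is well known (see \cite{MMN}, Propositions 2.1 and 2.2, and
\cite{LZ}, Section 2).

\begin{lemma}\label{middle}
We have $h_n-h_{n-1}=\ep$, and $A$ has the WLP if and only if
$\times L:A_{n-1}\to A_n$ is injective.
\end{lemma}

\begin{proof}
The number $h_n-h_{n-1}$ is the coefficient of $q^n$ in
$(1-q^{\alpha})(1-q^{\beta})(1-q^{\gamma})/(1-q)^2$. Any two exponents add up to
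more than $n$, so this coefficient is $(n+1)-c-b-a=\ep$. In particular, a Lefschetz
element is injective on $A_{n-1}$. Injectivity is an open condition and $K$ is
infinite, so if $A$ has the WLP, then some linear form with three non-zero
coefficients is injective on $A_{n-1}$. Rescaling the variables turns it into $L$.

Conversely, let a linear form $\ell$ be injective on $A_{n-1}$. The pairing
$A_i\times A_{e-i}\to A_e\cong K$ is perfect, because the monomial bases are dual to
each other. So a non-zero form of degree $i\leq n-1$ has a non-zero monomial multiple
in degree $e$, and hence in degree $n-1$. Therefore $\ell$ is injective on $A_i$ for
all $i\leq n-1$. For $i\geq n$, the map $\times\ell:A_i\to A_{i+1}$ is the transpose
of $\times\ell:A_{e-i-1}\to A_{e-i}$. Since $e-i-1\leq n-1$, it is surjective.
\end{proof}

\begin{remark}\label{trivial}
The second half of the proof does not use $a,b,c\geq 1$. If, say, $a\leq 0$, then
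$\gamma>n$, so $z$ is injective on $A_{n-1}$. Hence $A$ has the WLP in every
characteristic.
\end{remark}

We now pass to one variable. Let $P_m$ be the space of polynomials in $K[t]$ of
degree at most $m$. Put $u=1-t$, and consider the list
$$\LL_a:\qquad 1,t,\dots,t^{a-1};\qquad t^{\alpha},t^{\alpha+1},\dots,t^n;\qquad
u^{\beta},u^{\beta+1},\dots,u^n.$$
Its three blocks have $a$, $c$ and $b$ members, for a total of $n+1-\ep$.

\begin{lemma}\label{list}
$A$ has the WLP if and only if $\LL_a$ is linearly independent over $K$.
\end{lemma}

\begin{proof}
The substitution $(x,y,z)=(t,u,-1)$ identifies $(R/LR)_n\cong K[x,z]_n$ with $P_n$.
It takes the degree $n$ multiples of $z^{\gamma}$, $x^{\alpha}$ and $y^{\beta}$ onto
$P_{a-1}$, $t^{\alpha}P_{c-1}$ and $u^{\beta}P_{b-1}$, the spans of the three blocks.
So the cokernel of $\times L:A_{n-1}\to A_n$ is $P_n$ modulo the span of $\LL_a$. By
Lemma \ref{middle}, the WLP holds exactly when this cokernel has dimension $\ep$,
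that is, when $\LL_a$ has rank $n+1-\ep$.
\end{proof}

For $f_0,\dots,f_m\in\mathbb Z[t]$ of degree at most $m$, let $[f_0,\dots,f_m]$ be
the absolute value of the determinant of their coefficients with respect to
$1,t,\dots,t^m$. We keep $b,c,\ep$ fixed and let $a\geq 0$ vary. By \eqref{abc},
lowering $a$ by $1$ also lowers $\alpha$, $\beta$ and $n$ by $1$. The first block of
$\LL_0$ is empty. The next lemma is the key step.

\begin{lemma}\label{diff}
Let $a\geq 1$, and set
$$r_a=\frac{n!\,(a-1)!}{(\alpha-1)!\,(\beta-1)!}
=\frac{(a+b+c+\ep-1)!\,(a-1)!}{(a+b+\ep-1)!\,(a+c+\ep-1)!}.$$
If $\ep=0$, then $[\LL_a]=r_a[\LL_{a-1}]$. If $\ep=1$, then
$[\LL_a,f]=r_a[\LL_{a-1},f']$ for all $f\in\mathbb Z[t]$ of degree at most $n$.
\end{lemma}

\begin{proof}
Differentiation sends $1$ to $0$ and $t^j$ to $jt^{j-1}$. Hence, for any
$f_1,\dots,f_n$ of degree at most $n$,
$$n!\,[1,f_1,\dots,f_n]=[f_1',\dots,f_n'].$$
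The derivatives of the non-constant members of $\LL_a$ are the members of
$\LL_{a-1}$, multiplied up to sign by $1,\dots,a-1$; $\alpha,\dots,n$;
$\beta,\dots,n$. The product of these multipliers is $n!\,r_a$.
\end{proof}

\begin{remark}
Restricting to $L=0$ is standard in this subject (see \cite{BK,Co,MMN}), and
derivatives of relations are used in \cite{Mo,Ni,RRR}. In coordinates, Lemma
\ref{diff} is a form of the device of removing factors from a minor of Pascal's
triangle by means of $\binom mj=\frac mj\binom{m-1}{j-1}$, as in Gessel-Viennot
\cite{GV}. What we add is its application to the list $\LL_a$, with a free extra
polynomial $f$, so that one recursion gives every determinant in the theorem.
\end{remark}

To end the recursion, we use the Bernstein basis.

\begin{lemma}\label{basis}
Let $a\geq 0$, and set $B_j=t^ju^{n-j}$ for $0\leq j\leq n$. Then
$[B_0,\dots,B_n]=1$. Moreover, an integer matrix of determinant $\pm1$ carries the
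last two blocks of $\LL_a$ to the $B_j$ with $j\geq\alpha$ or $j<b$.
\end{lemma}

\begin{proof}
We have $B_j=t^j+(\text{higher powers of }t)$, and also
$B_j=u^{n-j}+(\text{higher powers of }u)$. Since $n-j\geq\beta$ means $j<b$, all the
matrices involved are unitriangular, after a suitable ordering.
\end{proof}

\section{Monomial complete intersections in three variables}

We begin with an example. For $\alpha=\beta=\gamma=4$, differentiating twice gives
$$[1,t,t^4,t^5,u^4,u^5]=\tfrac{20\cdot20}{5!}\,[1,t^3,t^4,u^3,u^4]
=\tfrac{20\cdot20}{5!}\cdot\tfrac{12\cdot12}{4!}\,[t^2,t^3,u^2,u^3]=20,$$
so the WLP fails exactly in characteristics $2$ and $5$.

In the notation \eqref{abc}, the numbers that appear in \cite{LZ} are
$$M(a,b,c)=\prod_{i=1}^a\frac{(b+c+i-1)!\,(i-1)!}{(b+i-1)!\,(c+i-1)!}$$
and, for $\ep=1$,
$$\HH(k)=M(a,b,c+1)\prod_{i=1}^{k-1}\frac{(a+1-i)(c+i)}{i(\alpha-i)}.$$
We can now prove the main result.

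\begin{theorem}[cf.\ \cite{LZ}, Theorem 3.2]\label{main}
Let $A=K[x,y,z]/(x^{\alpha},y^{\beta},z^{\gamma})$, with $a,b,c\geq 1$ as in
\eqref{abc}, and let $\chara(K)=p$.
\begin{enumerate}
\item For $\alpha+\beta+\gamma$ even, the WLP fails for $A$ if and only if $p$
divides
$$M(a,b,c)=M\left(\tfrac{\alpha+\beta-\gamma}{2},\tfrac{\alpha-\beta+\gamma}{2},
\tfrac{-\alpha+\beta+\gamma}{2}\right).$$
\item For $\alpha+\beta+\gamma$ odd, the WLP fails for $A$ if and only if $p$
divides $\HH(k)$ for all integers $1\leq k\leq a+1=\tfrac{\alpha+\beta-\gamma+1}{2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{list}, the WLP fails if and only if $p\mid[\LL_a]$. For $a=0$ we
have $\alpha=b$, so Lemma \ref{basis} carries $\LL_0$ to the whole Bernstein basis,
and $[\LL_0]=1$. Lemma \ref{diff} now gives $[\LL_a]=r_1\cdots r_a=M(a,b,c)$.

(2) Here $\LL_a$ has $n=a+b+c$ members. It is independent over $K$ if and only if
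some $B_j$ completes it to a basis of $P_n$. By Lemma \ref{basis}, the $B_j$ with
$j<b$ or $j>a+b$ already lie in its span. So, by Lemma \ref{list}, the WLP fails if
and only if $p$ divides all the integers
$$E_k=[\LL_a,\,t^{a+b-k}u^{c+k}],\qquad 0\leq k\leq a.$$

By Lemma \ref{diff}, $E_k=r_1\cdots r_a\,[\LL_0,g]$, where $g$ is the $a$th
derivative of $t^{a+b-k}u^{c+k}$. Lemma \ref{basis} carries $\LL_0$ to all the
$t^ju^{b+c-j}$ except $t^bu^c$. Hence $[\LL_0,g]$ is, up to sign, the coefficient of
$t^bu^c$ when $g$ is written in the basis $t^ju^{b+c-j}$. Leibniz's rule writes $g$
in this very basis, and $t^bu^c$ arises from differentiating the power of $t$ exactly
$a-k$ times and the power of $u$ exactly $k$ times. Therefore
\begin{equation}\label{Ek}
E_k=r_1\cdots r_a\binom ak\frac{(a+b-k)!}{b!}\,\frac{(c+k)!}{c!}.
\end{equation}
It follows that
$$E_0=\prod_{i=1}^a(b+i)\,r_i=M(a,b,c+1)\qquad\text{and}\qquad
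\frac{E_k}{E_{k-1}}=\frac{(a+1-k)(c+k)}{k(\alpha-k)}\quad(1\leq k\leq a).$$
Thus $E_k=\HH(k+1)$, and the theorem is proved.
\end{proof}

\begin{remark}\label{range}
In \cite{LZ}, part (2) is stated with the range
$1\leq k\leq\frac{\alpha+\beta-\gamma+1}{4}$. The ``only if'' half of that statement
is contained in Theorem \ref{main}. The ``if'' half is false, as two examples in
characteristic $2$ show.

For $(\alpha,\beta,\gamma)=(3,6,6)$, the shorter range consists of $k=1$, and
$\HH(1)=6$ is even. But the list $1;\,t^3,\dots,t^6;\,u^6$ is independent, since
$u^6=1+t^2+t^4+t^6$. So $A$ has the WLP, in agreement with $\HH(2)=15$.

For $(5,5,5)$, the shorter range again consists of $k=1$, and $\HH(1)=50$. The list
$1,t;\,t^5,t^6;\,u^5,u^6$ is independent, since we also have $u^5=1+t+t^4+t^5$. So
$A$ has the WLP, in agreement with $\HH(2)=75$.

The argument of \cite{LZ} arrives at the same $a+1$ numbers as ours, and then
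discards half of them by invoking the symmetry $\HH(k)=\HH(a+2-k)$. By \eqref{Ek},
this symmetry holds precisely when $b=c$, that is, when $\alpha=\beta$. Even then,
the bound must be rounded up so as to keep the middle term.
\end{remark}

In particular, the shorter range, once rounded up, is valid for the algebras
$K[x,y,z]/(x^d,y^d,z^d)$ of \cite{LZ}, Corollary 3.6. More generally:

\begin{corollary}
If $\alpha=\beta$ in Theorem \ref{main}, (2), then it suffices to consider
$1\leq k\leq\left\lceil\frac{\alpha+\beta-\gamma+1}{4}\right\rceil$.
\end{corollary}

\begin{proof}
For $b=c$, formula \eqref{Ek} gives $E_k=E_{a-k}$.
\end{proof}

\section{The connection with plane partitions}

A {\em plane partition inside an $a\times b\times c$ box} is an $a\times b$ array
with entries in $\{0,1,\dots,c\}$ that weakly decrease along rows and columns.
MacMahon's theorem \cite{Ma}, which we have not used so far, says that there are
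$M(a,b,c)$ such arrays. So part (1) of Theorem \ref{main} can be read as follows.

\begin{corollary}[\cite{LZ}, Theorem 4.2]
Let $a,b,c\geq 1$. The algebra $K[x,y,z]/(x^{a+b},y^{a+c},z^{b+c})$ fails the WLP in
characteristic $p$ if and only if $p$ divides the number of plane partitions inside
an $a\times b\times c$ box.
\end{corollary}

In even socle degree, two boxes are enough. The proof compares relations for
neighboring exponents, a familiar technique in the study of syzygy gaps (see
\cite{Mo,Ni}).

\begin{proposition}\label{two}
Let $a,b,c\geq 1$. The algebra $K[x,y,z]/(x^{a+b+1},y^{a+c+1},z^{b+c+1})$ fails the
WLP in characteristic $p$ if and only if $p$ divides both $M(a+1,b,c)$ and
$M(a,b+1,c+1)$.
\end{proposition}

\begin{proof}
The lists for the exponents $(\alpha,\beta,\gamma-1)$ and $(\alpha,\beta,\gamma+1)$
are obtained from $\LL_a$ by adjoining, respectively, $t^a$ and the pair
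$t^{n+1},u^{n+1}$. By the proof of Theorem \ref{main}, (1), their determinants are
$\pm M(a+1,b,c)$ and $\pm M(a,b+1,c+1)$. If $\LL_a$ is dependent over $K$, so are
both longer lists.

Suppose now that both are dependent, while $\LL_a$ is not. Then we have relations
$w_1=f_1+g_1$ and $w_2=f_2+g_2$ in $K[t]$, with $t^{\alpha}\mid f_i$ and
$u^{\beta}\mid g_i$, each involving an adjoined polynomial. In the first,
$\deg w_1=a$ and $\deg f_1\leq n$. In the second, $\deg w_2<a$, and one of
$f_2,g_2$, hence each of them, has degree $n+1$. Therefore
$$w_1f_2-w_2f_1=w_2g_1-w_1g_2$$
has degree exactly $a+n+1=\alpha+\beta-1$. But it is divisible by
$t^{\alpha}u^{\beta}$, a contradiction. The result follows from Lemma \ref{list}.
\end{proof}

\begin{example}
For the exponents $(3,6,6)$, the two boxes contain $15$ and $21$ plane partitions, so
the WLP fails only in characteristic $3$. For $(5,5,5)$ they contain $50$ and $175$,
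so it fails only in characteristic $5$.
\end{example}

\end{document}
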